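\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title{\bf The radius of convergence of the inverse Born series on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how small the data of optical tomography on a weighted graph must be to guarantee that the inverse Born series recovers a non-negative potential. The known radius in $\ell^p$ is of order $C_p^2/(\mu_p\nu_p)$, where $C_p$ is the lower bound of the linearized forward map and $\mu_p,\nu_p$ bound the Born operators. We improve it to $C_p^{3/2}/(\mu_p\nu_p^{1/2})$ for $1\le p\le3$, and to the same quantity divided by an explicit power of a logarithm for $p>3$. Examples of divergence show that the new radius has the optimal order for every $p\in[1,\infty]$, logarithm included. We also obtain error and stability estimates whose constants do not depend on the number of vertices.
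\end{abstract}

\section{Introduction}

Many inverse problems for elliptic equations have counterparts on graphs, the best known being the recovery of a resistor network from its boundary response \cite{CM,BGG}. This paper concerns the discrete form of optical tomography introduced by Chung, Gilbert, Hoskins and Schotland \cite{CGHS}, in which the unknown is an absorption carried by the vertices.

Consider a finite graph with interior vertices $V$, vertex boundary $\delta V$ and symmetric edge weights $w_{xy}\ge0$. The graphs of \cite{CGHS} have $w_{xy}\in\{0,1\}$. For $\alpha_0>0$ and $t\ge0$, the diffusion problem is
\begin{align}
\sum_{y\in V\cup\delta V}w_{xy}[u(x)-u(y)]+\alpha_0[1+\eta(x)]u(x)&=0, &&x\in V,\label{eq:diff}\\
t\,u(x)+\sum_{y\in V}w_{xy}[u(x)-u(y)]&=g(x), &&x\in\delta V.\label{eq:bc}
\end{align}
It is uniquely solvable for every absorbing potential, that is, for $\eta\ge0$. Fix sets $S,R\subset\delta V$ of sources and receivers, and let $\Lambda_\eta(r,s)$ be the value of $u$ at $r\in R$ when $g$ is the unit source at $s\in S$. We wish to recover $\eta$ from the scattering data $\phi=\Phi(\eta)=\Lambda_0-\Lambda_\eta$. The inverse Born series does this by formally inverting the expansion $\phi=K_1\eta+K_2(\eta,\eta)+\cdots$.

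The convergence of this series was analyzed by Moskow and Schotland \cite{MS}; see also \cite{BG}. The analysis starts from bounds $\|K_j\|_p\le\nu_p\mu_p^{j-1}$, with constants recalled in \eqref{eq:const} below. Suppose that $|V|=|R\times S|$ and that $K_1$ has an inverse $\K_1$, and put $C_p=1/\|\K_1\|_p$. The main theorem of \cite{CGHS} gives convergence when $\|\phi\|_p<r_p$, where
\begin{equation}\label{eq:old}
r_p=\frac{\big(\sqrt{\nu_p+C_p}-\sqrt{\nu_p}\big)^2}{\mu_p},\qquad
\frac{C_p^2}{6\mu_p\nu_p}\le r_p\le\frac{C_p^2}{4\mu_p\nu_p}.
\end{equation}
Hoskins and Schotland \cite{HS} extended the method to Banach spaces and regularized inverses, and their criterion remains in current use \cite{STW}. It requires $\|\K_1\phi\|_p<C_p/(16\mu_p\nu_p)$, so the resulting radius for $\phi$ is again quadratic in $C_p$. This is a severe restriction, because $C_p/\nu_p$ is typically very small.

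In this paper we use the maximum principle to go beyond what the bounds on $\|K_j\|_p$ can give. Let $1/p+1/q=1$, and for $\kappa\ge1$ put
\[
\omega_p(\kappa)=\begin{cases}1,&1\le p\le3,\\ (1+\log\kappa)^{1/q},&3<p\le\infty.\end{cases}
\]
We show that the inverse Born series converges to the true potential $\eta\ge0$ whenever
\begin{equation}\label{eq:new}
\|\phi\|_p\le\frac1{70}\,\frac{C_p^{3/2}}{\mu_p\sqrt{\nu_p\,\omega_p(\nu_p/C_p)}}.
\end{equation}
No a priori bound on $\eta$ is assumed, and $K_1$ need only be injective. More precisely, we obtain the radius $\rho_p/70$, where
\begin{equation}\label{eq:rho}
\rho_p=\frac{C_p}{\mu_p}\left(\frac{\sigma_p}{\nu_p\,\omega_p(\nu_p/\sigma_p)}\right)^{1/2},
\qquad \sigma_p=\min_{x\in V}\|K_1e_x\|_p\ge C_p .
\end{equation}
Here $\sigma_p$ is the sensitivity of the data to the least visible vertex. When it is comparable to $\nu_p$, the radius is linear in $C_p$.

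We then prove that $\rho_p$ and \eqref{eq:new} are optimal up to a factor depending only on $p$. In particular, the change of behavior at $p=3$ is real. The exponent $3/2$ is optimal already for unweighted graphs, whereas our examples for the logarithm use weights. We also show that, for potentials of both signs, the order of \eqref{eq:old} cannot be improved.

Section \ref{sec:ibs} contains new estimates for the forward series, followed by the convergence theorem with its error and stability bounds. The examples are constructed in Section \ref{sec:opt}.

\section{Inverse Born series}\label{sec:ibs}
\subsection{Forward Born series}

We first eliminate the boundary values of $u$. For $b\in\delta V$ put $d_b=t+\sum_{y\in V}w_{by}$ and $f_b=(w_{by}/d_b)_{y\in V}$. Let $L_V$ be the $V\times V$ block of the graph Laplacian, and let $D_\eta$ be the diagonal matrix with entries $\eta$. Then \eqref{eq:diff}--\eqref{eq:bc} become
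\begin{equation}\label{eq:H}
(H+\alpha_0D_\eta)u=\sum_bg(b)f_b,\qquad H=\alpha_0I+L_V-\sum_bd_bf_bf_b^T .
\end{equation}
The matrix $H$ is symmetric, its off-diagonal entries are non-positive, and its row sums are positive. We call such a matrix \emph{admissible}.

From now on we write $\eta$ in place of $\alpha_0\eta$. This divides $\mu_p,\nu_p,C_p,\sigma_p$ by $\alpha_0$ and multiplies the terms of the inverse series by $\alpha_0$, so it affects none of our statements. Put $G=H^{-1}$, $a_r=Gf_r$ and $b_s=Gf_s$. Then
\begin{align}
\Phi(\eta)(r,s)&=f_r^T\big[G-(H+D_\eta)^{-1}\big]f_s,\label{eq:Phi}\\
K_j(\eta_1,\dots,\eta_j)(r,s)&=(-1)^{j-1}a_r^TD_{\eta_1}GD_{\eta_2}\cdots GD_{\eta_j}b_s,\notag
\end{align}
and the constants of \cite{CGHS} are
\begin{equation}\label{eq:const}
\mu_p=\max_{x\in V}\|Ge_x\|_q,\qquad
\nu_p=\big\|(\|a_r\|_q)_{r\in R}\big\|_p\,\big\|(\|b_s\|_q)_{s\in S}\big\|_p .
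\end{equation}
We usually omit the subscript $p$, and unmarked norms are $\ell^p$ norms. Products of vectors and inequalities between them are entrywise. H\"older's inequality gives the standard bound
\begin{equation}\label{eq:std}
\|K_j(\eta_1,\dots,\eta_j)\|\le\nu\mu^{j-1}\|\eta_1\|\cdots\|\eta_j\|,
\end{equation}
and $\Phi(\eta)=\sum_jK_j(\eta,\dots,\eta)$ when $\mu\|\eta\|<1$.

Assume that $\sigma>0$, and put $\kappa=\nu/\sigma$ and $\omega=\omega_p(\kappa)$. Note that $1\le\omega\le\kappa$. Our results rest on the following estimate.

\begin{proposition}\label{prop:key}
Let $\eta\ge0$ and $y=\|K_1\eta\|$. Then $\|\eta\|\le y/\sigma$, and
\[
\|K_2(\eta,\eta)\|\le10\,\frac{\omega\mu}{\sigma}\,y^2,\qquad
\|K_3(\eta,\eta,\eta)\|\le50\Big(\frac{\omega\mu}{\sigma}\Big)^2y^3 .
\]
\end{proposition}

\begin{remark}
The bound \eqref{eq:std} gives estimates of the same form with the large factor $\kappa$ in place of $10\omega$ and $50\omega^2$.
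\end{remark}

For the proof we need three known facts about \emph{superharmonic} vectors, meaning those with $Hv\ge0$. Parts (a) and (b) below are classical; see for instance \cite{DMS}. Part (c) is a case of the iterated estimates of Grigor'yan and Verbitsky \cite{GV}. We include the short proofs.

\begin{lemma}\label{lem:max}
Let $H$ be admissible and $v$ superharmonic. Then $v\ge0$, $G\ge0$, and the following hold.
\begin{enumerate}
\item[(a)] If $\psi\le v$ on $Z\subset V$ and $H\psi\le0$ outside $Z$, then $\psi\le v$ on $V$.
\item[(b)] $G(x,z)v(z)\le G(z,z)v(x)$ for all $x,z\in V$.
\item[(c)] If $h\ge0$ and $T=GD_h$, then $(Tv)^2\le2v\,T^2v$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a positive maximum of $\psi-v$ we would have $H(\psi-v)>0$. This proves (a). Taking $\psi=0$ and $Z=\emptyset$ gives $v\ge0$, and in particular $G\ge0$. For (b), take $Z=\{z\}$ and $\psi=v(z)Ge_z/G(z,z)$.

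For (c), let $\tau>0$ and $Z=\{Tv\le\tau v\}$. Then $G(hv\one_Z)\le\tau v$ on $Z$, hence everywhere by (a). Therefore
\[
(Tv-\tau v)_+\le G\big(hv\one_{\{Tv>\tau v\}}\big).
\]
The integral of the right side over $\tau>0$ is at most $T^2v$. That of the left side is $(Tv)^2/(2v)$ where $v>0$, and its finiteness forces $Tv=0$ where $v=0$.
\end{proof}

The vectors $a_r$ and $b_s$ are superharmonic, which has the following consequence.

\begin{corollary}\label{cor:cs}
For $\eta,h\ge0$,
\[
\|K_2(\eta,h)\|^2\le2\|K_1\eta\|\,\|K_3(\eta,h,h)\|,\qquad
\|K_2(h,\eta)\|^2\le2\|K_1\eta\|\,\|K_3(h,h,\eta)\| .
\]
\end{corollary}

\begin{proof}
By (c) and the Cauchy--Schwarz inequality, $\langle\eta a_r,Tb_s\rangle^2\le2\langle\eta a_r,b_s\rangle\langle\eta a_r,T^2b_s\rangle$. Applying Cauchy--Schwarz once more, in $(r,s)$, gives the first inequality. The second is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
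By continuity we may assume $\eta>0$. Put $k_{rs}=(K_1\eta)(r,s)=\langle\eta a_r,b_s\rangle$. The terms of this inner product are non-negative, so their sum dominates their $\ell^p$ norm. Hence $y\ge\sigma\|\eta\|$. By Corollary \ref{cor:cs}, it now suffices to prove the bound on $K_3$.

\medskip\noindent\emph{The case $p>3$.}
Fix $s$. The vector $\tilde b=b_s+\kappa^{-1}\|b_s\|_\infty\one$ is superharmonic, and $\max\tilde b\le(1+\kappa)\min\tilde b$. Partition $V$ into sets $Z_1,\dots,Z_m$, on each of which $\tilde b$ varies by a factor of at most $2$. This can be done with $m\le\lceil\log_2(1+\kappa)\rceil\le2(1+\log\kappa)$. By H\"older's inequality,
\[
G(\eta\tilde b\one_{Z_i})\le2\mu\|\eta\one_{Z_i}\|\,\tilde b
\]
on $Z_i$, and hence on $V$ by Lemma \ref{lem:max}(a). Summing over $i$ gives $GD_\eta\tilde b\le2\mu m^{1/q}\|\eta\|\tilde b\le4\omega\mu\|\eta\|\tilde b$. Using this twice,
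\[
K_3(\eta,\eta,\eta)(r,s)\le(4\omega\mu\|\eta\|)^2\big(k_{rs}+\kappa^{-1}\|\eta\|\,\|a_r\|_q\|b_s\|_\infty\big).
\]
The last factor has $\ell^p(R\times S)$ norm at most $y+\sigma\|\eta\|\le2y$. This proves the bound with the constant $32$.

\medskip\noindent\emph{The case $p\le3$.}
Define
\[
u_r=G(\eta a_r),\quad v_s=G(\eta b_s),\quad a(z)=\|(a_r(z))_r\|,\quad b(z)=\|(b_s(z))_s\| .
\]
Then $K_3(\eta,\eta,\eta)(r,s)=\langle\eta u_r,v_s\rangle$ and $a(z)b(z)=\|K_1e_z\|\ge\sigma$. Since $G(z,z)\le\mu$, Lemma \ref{lem:max}(b) gives
\begin{equation}\label{eq:3G}
u_r(z)b_s(z)\le\mu k_{rs},\qquad a_r(z)v_s(z)\le\mu k_{rs}\qquad\text{for all }z,r,s.
\end{equation}

\emph{Step 1.} For each $z$, let $\ell(z)>0$ be a median of $v_s(z)/b_s(z)$ with respect to the weights $b_s(z)^p$. Thus each of the sets
\[
S_z^+=\{s:v_s(z)\ge\ell(z)b_s(z)\},\qquad S_z^-=\{s:v_s(z)\le\ell(z)b_s(z)\}
\]
carries at least half of the sum $\sum_sb_s(z)^p=b(z)^p$. For $s\in S_z^+$, \eqref{eq:3G} gives $\ell(z)a_r(z)b_s(z)\le\mu k_{rs}$. Summing $p$th powers, we find $\ell(z)\le2^{1/p}\mu y/\sigma$. The same inequality gives
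\[
\frac{\sigma^p}2\sum_z\eta\,\ell^{p-1}
\le\sum_z\sum_r\sum_{s\in S_z^+}\eta\,a_rb_s\,(\ell a_rb_s)^{p-1}
\le\sum_{r,s}k_{rs}(\mu k_{rs})^{p-1}=\mu^{p-1}y^p .
\]
Since $\ell^2=\ell^{p-1}\ell^{3-p}$ and $p\le3$, these two estimates imply
\begin{equation}\label{eq:ell}
\sum_z\eta\,\ell^2\le8\mu^2y^3/\sigma^3 .
\end{equation}

\emph{Step 2.} Let $\gamma_z=\big(H+D_\eta/(2\ell(z))\big)^{-1}e_z$. The matrix inverted here is admissible, so $\gamma_z\ge0$. Consequently $H\gamma_z\le e_z$ and $\gamma_z\le Ge_z$. For every vector $v$,
\begin{equation}\label{eq:res}
v(z)=\langle\gamma_z,Hv\rangle+\frac{\langle\gamma_z,\eta v\rangle}{2\ell(z)},
\end{equation}
and both terms are non-negative if $v$ is superharmonic. Since $\langle\gamma_z,\eta b_{s'}\rangle\le v_{s'}(z)$, it follows that
\begin{equation}\label{eq:half}
\langle\gamma_z,Hb_{s'}\rangle\ge\tfrac12b_{s'}(z)\qquad\text{for }s'\in S_z^- .
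\end{equation}

Now fix $(r,s)$. For $Z\subset V$ put
\[
m(Z)=\sum_{z\in Z}\eta(z)u_r(z)v_s(z),\qquad
\psi_Z=\sum_{z\in Z}\frac{\eta(z)u_r(z)}{2\ell(z)}\,\gamma_z .
\]
By \eqref{eq:res} with $v=v_s$, we have $\langle\psi_V,\eta v_s\rangle\le m(V)$. Hence the set $Z=\{\psi_V\le4u_r\}$ satisfies $m(V\setminus Z)\le m(V)/4$. On $Z$ we have $\psi_Z\le\psi_V\le4u_r$, and outside $Z$ we have $H\psi_Z\le0$. By Lemma \ref{lem:max}(a), $\psi_Z\le4u_r$ everywhere. We pair this inequality with $Hb_{s'}\ge0$ and use \eqref{eq:half} to obtain
\[
\sum_{z\in Z:\ s'\in S_z^-}\frac{\eta}{\ell}\,u_rb_{s'}\le16\langle u_r,Hb_{s'}\rangle=16k_{rs'}\qquad\text{for every }s'\in S.
\]
Multiply by $(\mu k_{rs'})^{p-1}$, apply \eqref{eq:3G}, and sum over $s'$. With $y_r=\|(k_{rs'})_{s'}\|$, the result is $\sum_{Z}(\eta/\ell)(u_rb)^p\le32\mu^{p-1}y_r^p$. Also $u_rb\le\mu y_r$ by \eqref{eq:3G}. Therefore
\begin{equation}\label{eq:cube}
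\sum_{z\in Z}\frac{\eta}{\ell}\,(u_rb)^3\le32\mu^2y_r^3 .
\end{equation}

\emph{Step 3.} Exchanging sources and receivers gives a function $\ell'$ satisfying \eqref{eq:ell}, and a set $Z'$ such that
\[
m(V\setminus Z')\le\frac{m(V)}4,\qquad
\sum_{z\in Z'}\frac\eta{\ell'}(v_sa)^3\le32\mu^2(y'_s)^3,\qquad y_s'=\|(k_{r's})_{r'}\| .
\]
Using $ab\ge\sigma$ and H\"older's inequality with three equal exponents, we find
\[
\frac\sigma2\,m(V)\le\sum_{Z\cap Z'}\eta\,(u_rb)(v_sa)
\le(32\mu^2)^{2/3}y_ry_s'\Big(\sum_z\eta\,\ell\ell'\Big)^{1/3}
\le2\cdot32^{2/3}\,\frac{\mu^2y}{\sigma}\,y_ry_s' .
\]
Thus $K_3(\eta,\eta,\eta)(r,s)=m(V)\le41(\mu/\sigma)^2\,y\,y_ry'_s$. The array $(y_ry_s')$ has norm $y^2$, which completes the proof.
\end{proof}

\subsection{Inverse Born series}

Suppose that $K_1$ is injective. Let $\K_1$ be any left inverse of $K_1$, and put $C_p=1/\|\K_1\|_p$. Then $C_p\le\sigma_p\le\nu_p$. If $K_1$ is invertible, or if $p=2$ and $\K_1$ is the pseudoinverse, then $C_p=\min_{\|\eta\|=1}\|K_1\eta\|$, as in \cite{CGHS}. The inverse Born series is $\sum_j\K_j(\phi,\dots,\phi)$, where
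\[
\K_j=-\Big(\sum_{m=1}^{j-1}\K_m\sum_{i_1+\dots+i_m=j}K_{i_1}\otimes\dots\otimes K_{i_m}\Big)\K_1^{\otimes j},\qquad j\ge2 .
\]
By induction, $\K_j=B_j\K_1^{\otimes j}$, where $B_1=I$ and
\[
\sum_{m=1}^jB_m\sum_{i_1+\dots+i_m=j}\K_1K_{i_1}\otimes\dots\otimes\K_1K_{i_m}=0,\qquad j\ge2 .
\]
These relations say that $\sum_jB_j$ is the formal inverse of $\K_1\Phi$. Hence $\sum_jz^j\K_j(\phi,\dots,\phi)$ is the Taylor series of the unique holomorphic germ $\xi(z)$ satisfying
\begin{equation}\label{eq:germ}
\K_1\Phi(\xi(z))=z\,\K_1\phi,\qquad\xi(0)=0 .
\end{equation}

The following theorem is our main result. It treats convergence, truncation error and stability together.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$ and let $\rho_p$ be given by \eqref{eq:rho}. Suppose that either
\begin{enumerate}
\item[(i)] $\eta\ge0$ and $\|\Phi(\eta)\|_p\le\rho_p/70$, or
\item[(ii)] $\eta\in\mathbb C^V$ and $\|K_1|\eta|\,\|_p\le\rho_p/48$.
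\end{enumerate}
Then the inverse Born series for $\phi=\Phi(\eta)$ converges to $\eta$. More generally, let $\phi=\Phi(\eta)+e$ with $\|\K_1e\|_p\le C_p/(70\mu_p\nu_p)$. Then the series converges absolutely, and for all $N\ge1$,
\begin{equation}\label{eq:err}
\Big\|\eta-\sum_{j=1}^N\K_j(\phi,\dots,\phi)\Big\|_p\le2^{-N}\frac{C_p}{8\mu_p\nu_p}+2\|\K_1e\|_p .
\end{equation}
\end{theorem}

We solve \eqref{eq:germ} by the fixed point iteration of \cite{MOS}; see also \cite{IM}. We run it in a thin tube around the disc $\{z\eta:|z|\le2\}$. Proposition \ref{prop:key} controls the nonlinearity in this tube, even when the tube extends far outside the ball on which \eqref{eq:std} gives a contraction.

\begin{proof}
Put $\beta=C/(\mu\nu)$ and $\N=\Phi-K_1$. The definition of $\rho$ gives
\[
\frac{\omega\mu\rho^2}{\sigma}=C\beta,\qquad
\frac{\omega\mu\rho}{\sigma}=\frac C\sigma\sqrt{\frac\omega\kappa}\le1,\qquad
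\frac{\mu\rho}\sigma\le\sqrt{\frac C\nu} .
\]
In particular $C\beta\le\rho$. Let $\zeta\in\mathbb C^V$ satisfy $\|K_1|\zeta|\,\|\le c\rho$ with $c\le1/24$. Then $\mu\|\zeta\|\le c\sqrt{C/\nu}$. The entries of $K_j$ do not decrease in modulus when its arguments are replaced by their moduli. Using Proposition \ref{prop:key} for $j=2,3$ and \eqref{eq:std} for $j\ge4$, we get
\begin{equation}\label{eq:N}
\|\N(\zeta)\|\le\Big(10c^2+50c^3+\frac{c^4}{1-c}\Big)C\beta\le13c^2C\beta .
\end{equation}
By Corollary \ref{cor:cs} and \eqref{eq:std}, the linear maps $K_2(\zeta,\cdot)$ and $K_2(\cdot,\zeta)$ have norm at most $(2c^2\rho^2\nu\mu^2/\sigma)^{1/2}\le\sqrt2\,cC$. If $\|h\|\le\beta/8$, then $\tau=\mu\|\zeta+h\|\le\frac16\sqrt{C/\nu}$. The derivative of $\N$ therefore satisfies
\begin{equation}\label{eq:dN}
\|\N'(\zeta+h)\|\le2\sqrt2\,cC+2\nu\mu\|h\|+\nu\sum_{j\ge3}j\tau^{j-1}
\le\Big(\frac{\sqrt2}{12}+\frac14+\frac3{25}\Big)C\le\frac C2 .
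\end{equation}

Next we show that (i) implies (ii). If (ii) fails, choose $\vartheta\in(0,1)$ with $\|K_1(\vartheta\eta)\|=\rho/48$. The entries of $\Phi(\vartheta\eta)$ are non-negative and non-decreasing in $\vartheta$, since their derivatives are $f_r^T(H+\vartheta D_\eta)^{-1}D_\eta(H+\vartheta D_\eta)^{-1}f_s\ge0$. By \eqref{eq:N},
\[
\|\Phi(\eta)\|\ge\|\Phi(\vartheta\eta)\|\ge\Big(\frac1{48}-\frac{13}{48^2}\Big)\rho>\frac\rho{70},
\]
contrary to (i).

Now assume (ii). For $|z|\le2$ and $\|h\|\le\beta/8$, define
\[
T_z(h)=\K_1\big[ze+z\N(\eta)-\N(z\eta+h)\big].
\]
By \eqref{eq:dN}, $T_z$ has Lipschitz constant at most $1/2$. By \eqref{eq:N},
\[
\|T_z(0)\|\le\Big(\frac2{70}+\frac{26}{48^2}+\frac{13}{24^2}\Big)\beta\le\frac\beta{16}.
\]
Thus $T_z$ maps the ball $\|h\|\le\beta/8$ into itself and has a unique fixed point $h(z)$, with $h(0)=0$. As the uniform limit of the iterates, $h$ is holomorphic for $|z|<2$.

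The function $\xi(z)=z\eta+h(z)$ solves \eqref{eq:germ}. Cauchy's estimate gives $\|\K_j(\phi,\dots,\phi)\|\le2^{-j}\beta/8$ for $j\ge2$, and the series sums to $\eta+h(1)$. Finally, $\|h(1)\|\le2\|T_1(0)\|=2\|\K_1e\|$. This proves \eqref{eq:err}.
\end{proof}

Since $\sigma_p\ge C_p$ and $\kappa\,\omega_p(\kappa)$ increases with $\kappa$, we obtain a radius that involves only the constants of \cite{CGHS}.

\begin{corollary}\label{cor:main}
If $\eta\ge0$ and $\phi=\Phi(\eta)$ satisfies \eqref{eq:new}, then the inverse Born series converges to $\eta$.
\end{corollary}

\begin{remark}
For $p\le3$, the ratio of the radius \eqref{eq:new} to $r_p$ is at least $\frac2{35}\sqrt{\nu_p/C_p}$. This exceeds $3000$ when $\nu_2/C_2=3\times10^9$, the size reported in \cite{CGHS} for a $12\times12$ lattice. We have not optimized the constant $70$, and $r_p$ may be the larger radius when $\nu_p/C_p$ is below about $300$.

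For exact left inverses, the case $\eta=0$ of Theorem \ref{thm:main} recovers the criterion of \cite{HS} up to an absolute constant. When $\sigma_p$ is comparable to $C_p$ and $p\le3$, the theorem also covers data with $\mu_p\|\K_1\phi\|_p$ of order $\sqrt{C_p/\nu_p}$, whereas that criterion allows only $C_p/\nu_p$.
\end{remark}

\section{Optimality of the radius}\label{sec:opt}

In this section $p$ is fixed. The constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $p$, and $o(1)$ refers to $\lambda\to0$.

\begin{theorem}\label{thm:sharp}
Let $p\in[1,\infty]$, let $\lambda>0$ be sufficiently small, and let $0<\epsilon\le\lambda$. There exist a weighted graph with connected interior, parameters $\alpha_0,t$, and a potential $\eta\ge0$, such that $|V|=|R\times S|$, $K_1$ is invertible,
\[
C_p/\nu_p\asymp\epsilon,\qquad\sigma_p/\nu_p\asymp\lambda,\qquad\|\Phi(\eta)\|_p\lesssim\rho_p,
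\]
and the inverse Born series for $\Phi(\eta)$ diverges. For $p\le3$ one may instead use a simple unweighted graph with $|V|=100$, which is connected through its boundary vertices.
\end{theorem}

Taking $\epsilon=\lambda$ shows that Corollary \ref{cor:main} is optimal as well. The graph has two essential parts. The potential is supported on a \emph{core}, to which the data have sensitivity $\lambda$. Four highly visible vertices have a forward map with a \emph{fold} at distance of order $\epsilon$ from the origin. The nonlinearity of the core will carry the solution of \eqref{eq:germ} into the fold.

\subsection{From matrices to graphs}\label{sec:real}

An admissible matrix $H$ and non-zero vectors $f_b\ge0$, indexed by disjoint sets $R$ and $S$, define a map $\Phi$ by \eqref{eq:Phi}. Every such problem is a limit of problems on graphs. To see this, choose $\alpha_0,c>0$ so small that
\[
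w_x=(H\one)(x)-\alpha_0-c\sum_{b\in R\cup S}f_b(x)\ge0\qquad\text{for all }x\in V .
\]
Join distinct $x,y\in V$ with weight $-H(x,y)+1/t$, and join $b\in R\cup S$ to $x$ with weight $cf_b(x)$. Attach to each $x$ unmeasured pendant boundary vertices of total weight $w_x$.

As $t\to\infty$, the matrix in \eqref{eq:H} tends to $H$, and the boundary vectors of the graph, multiplied by $t/c$, tend to $f_b$. So after the data are multiplied by $(t/c)^2$, the forward map of the graph tends to $\Phi$, uniformly on compact sets where $H+D_\xi$ is invertible. The constants $\mu,\nu,\sigma,C$ converge too. Multiplying the data by a scalar changes neither the inverse series nor the assertions of the theorem.

Suppose that, with $c=1$, the numbers $f_b(x)$ and $-H(x,y)$ for $x\ne y$ lie in $\{0,1\}$, and the $w_x$ are non-negative integers. Then we may omit the term $1/t$ and attach $w_x$ pendant vertices to $x$. This gives a simple unweighted graph.

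\subsection{The core}

Let $W$ be a set of $n$ vertices, disjoint from the labels $\{1,2,3,4\}$. A core consists of an admissible matrix $H_W$ on $W$ and vectors $u_i,v_i\ge0$ on $W$, for $i\in W\cup\{4\}$. Define
\[
\Psi(\xi)(i,j)=\lambda^{-1}u_i^T\big[H_W^{-1}-(H_W+D_\xi)^{-1}\big]v_j,\qquad
F=(\Psi(\cdot)(i,i))_{i\in W},\qquad J=\Psi(\cdot)(4,4).
\]
We write $\Psi=\Psi_1-\Psi_2+\cdots$ for the expansion in homogeneous polynomials, and similarly for $F$ and $J$.

\begin{lemma}\label{lem:core}
For all small $\lambda$ there are a core with $6\le n\le\lambda^{-1/10}$ and a vector $\chi\ge0$ with $\|\chi\|=1$ such that
\begin{enumerate}
\item[(a)] $\|H_W^{-1}e_x\|_q\lesssim1$ and $\|H_W^{-1}u_i\|_\infty,\|H_W^{-1}v_i\|_\infty\lesssim\sqrt\lambda$ for all $x$ and $i$;
\item[(b)] $\|F_1^{-1}\|\lesssim1$, $\|J_1\|\lesssim1$ and $\|\Psi_1\chi\|\lesssim1$;
\item[(c)] $Q:=J_2(\chi)-J_1F_1^{-1}F_2(\chi)\gtrsim\omega_p(1/\lambda)$.
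\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $p\le3$.} Let $W=\{x_1,x_2,y_1,y_1',y_2,y_2'\}$, with edges $x_1x_2$, $x_iy_i$ and $x_iy_i'$. The off-diagonal entries of $H_W$ are $-1$ on these edges and $0$ elsewhere. The diagonal entries are $10-\epsilon$ at $x_1,x_2$ and $\lceil\lambda^{-1/2}\rceil-\epsilon$ at the four leaves. Put
\[
u_y=v_y=e_y\ \text{ for each leaf }y,\qquad
(u_{x_i},v_{x_i})=(e_{y_i},e_{y_i'}),\qquad(u_4,v_4)=(e_{y_1},e_{y_2}).
\]
Let $g$ be the inverse of $\left(\begin{smallmatrix}10&-1\\-1&10\end{smallmatrix}\right)$, acting on $\{x_1,x_2\}$. As $\lambda\to0$, we have $H_W^{-1}\to g\oplus0$, and $\lambda^{-1/2}H_W^{-1}e_y\to e_y+ge_{x_i}$ for a leaf $y$ adjacent to $x_i$. In the limit,
\[
(F_1\xi)_{x_i}=\sum_kg_{ik}^2\,\xi(x_k),\qquad(F_1\xi)_y=\xi(y)+(F_1\xi)_{x_i}.
\]
This map is invertible, so (a) and (b) hold. Take $\chi=2^{-1/p}\one_{\{x_1,x_2\}}$. Then
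\[
2^{2/p}Q\to(g^3)_{12}-(g^2)_{12}\,\frac{(g^3)_{11}}{(g^2)_{11}} .
\]
The limit is positive, because $(g^k)_{12}/(g^k)_{11}=(11^k-9^k)/(11^k+9^k)$ increases strictly with $k$.

\medskip\noindent\emph{The case $p>3$.} Let $W$ consist of $k$ layers of $N$ vertices, where
\[
N=\lfloor\lambda^{-1/20}\rfloor,\qquad k=\lfloor(1-3/p)\log_2N\rfloor\asymp\log(1/\lambda),\qquad n=kN .
\]
Put $M=N^{1/p}$, so that $2^kM^3\le N$. Let $\Gamma=(2^{-|i-j|})_{i,j=1}^k$, let $\Pi$ be the $N\times N$ matrix with all entries $1/N$, and define
\[
g=I+M\,\Gamma\otimes\Pi,\qquad H_W=g^{-1}=I-(I+\Gamma^{-1}/M)^{-1}\otimes\Pi .
\]
The matrix $3\Gamma^{-1}$ is tridiagonal, with diagonal $(4,5,\dots,5,4)$ and neighboring entries $-2$, so it is admissible. Hence $(I+\Gamma^{-1}/M)^{-1}$ is non-negative with row sums less than $1$, and $H_W$ is admissible. The row sums of $\Gamma$ are at most $3$, so $\|ge_x\|_q\le1+3MN^{1/q-1}=4$.

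Put $u_x=v_x=\sqrt\lambda\,e_x$ for $x\in W$, and
\[
u_4=\sqrt\lambda\,\tau\,e_k\otimes\one,\qquad v_4=\sqrt\lambda\,\tau\,e_1\otimes\one,\qquad(\tau M)^2=2^{k-1}n^{-1/q},\quad\tau>0 .
\]
Let $a=gu_4/\sqrt\lambda$ and $b=gv_4/\sqrt\lambda$. On layer $i$,
\begin{equation}\label{eq:ab}
1\le\frac{a}{\tau M2^{i-k}}\le2,\qquad1\le\frac b{\tau M2^{1-i}}\le2,\qquad\text{so that}\quad ab\le4n^{-1/q}.
\end{equation}
Since $(\tau M^2)^2\le2^kM^3/N\le1$, we have $a,b\le2/M$. This proves (a).

The matrix $F_1$ has entries $g(x,x')^2$. Thus $F_1-I$ is symmetric and non-negative, with row sums $O(M^2/N)=o(1)$. So $F_1^{-1}$ has norm at most $2$ on both $\ell^p$ and $\ell^\infty$. Also $\|J_1\|=\|ab\|_q\le4$. The array $n^{1/p}\Psi_1\chi$, with $\chi=n^{-1/p}\one$, consists of the blocks $g^2$, $ga$, $gb$ and $a^Tb$. Each row of $g^2$ has $\ell^p$ norm at most $1+15M^2N^{1/p-1}\le16$. The entries of $ga$ and $gb$ are at most $(1+3M)\cdot2/M\le8$, and $a^Tb\le4n^{1/p}$. This proves (b).

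For (c), we keep only the pairs of layers $i\ge j$ and use \eqref{eq:ab}:
\[
J_2(\chi)=n^{-2/p}a^Tgb\ge n^{-2/p}MN\sum_{i\ge j}(\tau M)^2\,2^{i-k}\,2^{j-i}\,2^{1-j}
\ge\tfrac12n^{-1-1/p}MNk^2=\tfrac12k^{1/q}.
\]
On the other hand, $F_2(\chi)_x=n^{-2/p}g^3(x,x)\le n^{-2/p}\big(1+(1+3M)^3/N\big)\lesssim n^{-2/p}$. Hence $|J_1F_1^{-1}F_2(\chi)|\lesssim n^{-2/p}\|ab\|_1\lesssim1$, and (c) follows.
\end{proof}

\subsection{The fold}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Construction.} Take the core of Lemma \ref{lem:core}. Let $R$ and $S$ be disjoint copies of $\mathcal I=\{1,2,3,4\}\cup W$. Let $V$ consist of $\mathcal I$ and one auxiliary vertex for each ordered pair $(i,j)$ of distinct elements of $\mathcal I$. Then $|V|=|R\times S|$.

Put $X_0=10-\epsilon$ and $Y_0=20-\epsilon$, so that $Y_0-2X_0=\epsilon$. Let $H$ be block diagonal, with the block $H_W$ on $W$, the block $\left(\begin{smallmatrix}X_0&-1\\-1&Y_0\end{smallmatrix}\right)$ on $\{1,2\}$, and the scalar $X_0$ at every other vertex. On $\mathcal I$, the vectors of receiver $i$ and source $i$ are as follows:
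\[
\begin{array}{c|ccccc}
i&1&2&3&4&i\in W\\\hline
\text{receiver}&e_1&e_2+e_3&e_3+e_4&e_1+e_2+e_4+u_4&u_i\\
\text{source}&e_2&e_2+e_3&e_3+e_4&e_1+e_2+e_4+v_4&v_i
\end{array}
\]
At the auxiliary vertex $(i,j)$, the vectors of receiver $i$ and source $j$ equal $\theta_{ij}$, and all others vanish. Here $\theta_{ij}=1$ if $i,j\in\{1,2,3,4\}$, and $\theta_{ij}=\theta=(6/n)^2$ otherwise. For $p\le3$ we have $n=6$, and the conditions of Section \ref{sec:real} for an unweighted graph hold with $\alpha_0=1-\epsilon$.

For a potential $\xi$, write $X=X_0+\xi_1$, $Y=Y_0+\xi_2$ and $\Delta=XY-1$, and set
\[
m_1=\frac1\Delta,\quad m_2=\frac X\Delta+\frac1{X_0+\xi_3},\quad
m_3=\frac1{X_0+\xi_3}+\frac1{X_0+\xi_4},\quad m_4=\frac{X+Y+2}\Delta+\frac1{X_0+\xi_4}.
\]
These functions satisfy
\begin{equation}\label{eq:m}
m_4-m_3+m_2=(2X+Y+2)\,m_1 .
\end{equation}
The diagonal entries of the data are
\[
\Phi(\xi)(i,i)=\begin{cases}
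\lambda F(\xi_W)_i,&i\in W,\\
m_i(0)-m_i(\xi),&i=1,2,3,\\
m_4(0)-m_4(\xi)+\lambda J(\xi_W),&i=4 .
\end{cases}
\]
The off-diagonal entry $(i,j)$ is $\theta_{ij}^2\big[X_0^{-1}-(X_0+\xi_{ij})^{-1}\big]$ plus one further term. If $i,j\in\{1,2,3,4\}$, this term is a smooth function of $\xi_1,\dots,\xi_4$ that vanishes at $0$. Otherwise it is $\lambda\Psi(\xi_W)(i,j)$ or $0$.

By Lemma \ref{lem:core}(a) and \eqref{eq:std}, the multilinear map associated with $\Psi_j$ has norm at most $n^2O(1)^j$. We use this bound repeatedly below.

\medskip\noindent\emph{The constants.} Clearly $\mu\asymp1$. The sums $\sum_r\|a_r\|_1$ and $\sum_s\|b_s\|_1$ are $O(1+n^2\theta+n^2\sqrt\lambda)=O(1)$, so $\nu\asymp1$. The columns of $K_1$ have norm $\gtrsim\lambda$ on $W$, $\gtrsim1$ on $\{1,2,3,4\}$, and $\gtrsim\theta^2\ge\lambda$ at the auxiliary vertices. Hence $\sigma\gtrsim\lambda$.

Suppose that $\|K_1\xi\|\le1$. The diagonal entries indexed by $W$ give $\|\xi_W\|\lesssim1/\lambda$, so $\lambda J_1\xi_W=O(1)$. The derivatives of $m_1,\dots,m_4$ in the direction $\xi$ are therefore $O(1)$. By \eqref{eq:m}, so are those of $XY$ and $2X+Y$. The Jacobian determinant of this pair is $Y_0-2X_0=\epsilon$, so $\xi_1,\xi_2=O(1/\epsilon)$. The same bound follows in turn for $\xi_3$, $\xi_4$, and the $\xi_{ij}$ with $i,j\in\{1,2,3,4\}$. The remaining $\xi_{ij}$ have $\ell^p$ norm $\lesssim\theta^{-2}(1+\lambda n^2\|\xi_W\|)\lesssim n^6\le1/\epsilon$. Thus $K_1$ is invertible and $C\gtrsim\epsilon$. Consequently
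\begin{equation}\label{eq:rholow}
\rho\gtrsim\epsilon\sqrt{\lambda/\omega_p(1/\lambda)} .
\end{equation}

\medskip\noindent\emph{The potential.} Define $\delta>0$ by $\lambda\delta^2Q=\epsilon^2$. Let $\eta=\delta\chi$ on $W$ and $\eta=0$ elsewhere. Then $\delta\lesssim\sqrt\lambda$, so $n^4\delta=o(1)$. The data $\phi=\Phi(\eta)$ satisfy
\begin{equation}\label{eq:phiup}
\|\phi\|=\lambda\|\Psi(\delta\chi)\|\lesssim\lambda(\delta+n^2\delta^2)\lesssim\epsilon\sqrt{\lambda/\omega_p(1/\lambda)}\lesssim\rho .
\end{equation}

Let $\mathcal B$ be the set of real $\xi$ with $\|\xi_W\|\le\delta$ and $|\xi(x)|\le1$ for $x\notin W$. The matrix $H+D_\xi$ is invertible on $\mathcal B$. We claim that
\begin{equation}\label{eq:claim}
\Phi(\xi)\ne z\phi\qquad\text{for }(\xi,z)\in\big(\partial\mathcal B\times[-\tfrac12,0]\big)\cup\big(\mathcal B\times\{-\tfrac12\}\big).
\end{equation}
Suppose that $\Phi(\xi)=z\phi$ with $\xi\in\mathcal B$ and $z\in[-\frac12,0]$. Then $F(\xi_W)=zF(\delta\chi)$. This gives first $\xi_W=z\delta\chi+O(n^2\delta^2)$, and then
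\[
\xi_W=z\delta\chi+(z^2-z)\delta^2F_1^{-1}F_2(\chi)+O(n^4\delta^3).
\]
The other diagonal entries give $m_i(\xi)=m_i(0)$ for $i=1,2,3$, and
\[
d:=m_4(\xi)-m_4(0)=\lambda\big[J(\xi_W)-zJ(\delta\chi)\big]
=\lambda\big[(z-z^2)\delta^2Q+O(n^4\delta^3)\big]=(z-z^2+o(1))\epsilon^2 .
\]
Hence $XY=X_0Y_0$ and, by \eqref{eq:m}, $2X+Y=2X_0+Y_0+(X_0Y_0-1)d$. Therefore
\begin{equation}\label{eq:disc}
(Y-2X)^2=(2X+Y)^2-8XY=\epsilon^2+(15920+o(1))\,d .
\end{equation}
At $z=-\frac12$ the right side is negative, which is impossible for real $\xi$.

For any $z\in[-\frac12,0]$, the same equations give $\xi_1,\xi_2=O(\epsilon)$. It follows that $\xi_3$, $\xi_4$, and the $\xi_{ij}$ with $i,j\in\{1,2,3,4\}$ are $O(\epsilon)$. The remaining $\xi_{ij}$ are $O(\theta^{-2}\lambda n^2\delta)=o(1)$, and $\|\xi_W\|\le(\frac12+o(1))\delta$. So $\xi\notin\partial\mathcal B$, and \eqref{eq:claim} is proved.

\medskip\noindent\emph{Divergence.} Pass to the graph of Section \ref{sec:real}, with $t$ large and the data rescaled. The estimates on the constants persist, as does \eqref{eq:phiup}. By compactness, so does \eqref{eq:claim}.

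Suppose that the inverse Born series converges at $\phi$. Then $\xi(z)=\sum_jz^j\K_j(\phi,\dots,\phi)$ is holomorphic for $|z|<1$ and real for real $z$. Let $z$ decrease from $0$ to $-\frac12$. By \eqref{eq:germ} and analytic continuation, $\Phi(\xi(z))=z\phi$ as long as $\xi(z)$ remains in $\mathcal B$. By \eqref{eq:claim}, the curve can neither reach $\partial\mathcal B$ nor remain in $\mathcal B$ until $z=-\frac12$. This is a contradiction, so the series diverges.

Finally, Theorem \ref{thm:main} now forces $\rho<70\|\phi\|$, so \eqref{eq:phiup} gives the reverse of \eqref{eq:rholow}. Together with the lower bounds on $C$ and $\sigma$, this yields $C\asymp\epsilon$ and $\sigma\asymp\lambda$.
\end{proof}

\begin{remark}
For every $p$, the six-vertex core satisfies Lemma \ref{lem:core} with $Q\gtrsim1$ in place of (c). Hence the exponent $3/2$ is optimal among unweighted graphs for all $p\in[1,\infty]$. We have not determined whether the logarithm for $p>3$ is needed in that smaller class.
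\end{remark}

\begin{remark}
The sign condition in Theorem \ref{thm:main}(i) cannot be dropped. Omit the core from the construction, so that $|V|=16$, $\mu,\nu\asymp1$ and $r_p\gtrsim\epsilon^2$. Let $\phi$ have the single non-zero entry $\phi(4,4)=-\epsilon^2$. The equation $\Phi(\xi)=z\phi$ reduces to \eqref{eq:disc} with $d=z\epsilon^2$, so the series diverges at $\phi$ as before.

At each of $z=0$ and $z=1$ there are two real solutions of size $O(\epsilon)$, one for each sign of $Y-2X$. They are non-degenerate because $Y\ne2X$, so they persist on the unweighted graph for large $t$. The solutions at $z=1$ are real potentials with $\|\Phi(\eta)\|_p\lesssim r_p$ whose series diverge. Thus the quadratic order in \eqref{eq:old} is optimal for signed potentials. The second solution at $z=0$ is a non-zero real potential with zero data. So without a sign or size restriction, smallness of $\phi$ does not ensure that the series returns the original potential.
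\end{remark}

\begin{thebibliography}{99}
\bibitem{BG} P. Bardsley and F. Guevara Vasquez, Restarted inverse Born series for the Schr\"odinger problem with discrete internal measurements, \emph{Inverse Problems} 30 (2014), 045014.
\bibitem{BGG} J. Boyer, J. J. Garzella and F. Guevara Vasquez, On the solvability of the discrete conductivity and Schr\"odinger inverse problems, arXiv:1510.02848.
\bibitem{CGHS} F. J. Chung, A. C. Gilbert, J. G. Hoskins and J. C. Schotland, Optical tomography on graphs, \emph{Inverse Problems} 33 (2017), 055016; arXiv:1609.03041.
\bibitem{CM} E. B. Curtis and J. A. Morrow, \emph{Inverse Problems for Electrical Networks}, World Scientific, 2000.
\bibitem{DMS} C. Dellacherie, S. Mart\'inez and J. San Mart\'in, \emph{Inverse M-Matrices and Ultrametric Matrices}, Lecture Notes in Mathematics 2118, Springer, 2014.
\bibitem{GV} A. Grigor'yan and I. Verbitsky, Pointwise estimates of solutions to nonlinear equations for nonlocal operators, arXiv:1707.09596.
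\bibitem{HS} J. G. Hoskins and J. C. Schotland, Analysis of the inverse Born series: an approach through geometric function theory, \emph{Inverse Problems} 38 (2022), 074001.
\bibitem{IM} A. Ishida and M. Machida, Iterative inversion schemes for the Born series and the reduced inverse Born series, arXiv:2512.00423.
\bibitem{MOS} V. A. Markel, J. A. O'Sullivan and J. C. Schotland, Inverse problem in optical diffusion tomography. IV. Nonlinear inversion formulas, \emph{J. Opt. Soc. Am. A} 20 (2003), 903--912.
\bibitem{MS} S. Moskow and J. C. Schotland, Convergence and stability of the inverse scattering series for diffuse waves, \emph{Inverse Problems} 24 (2008), 065005.
\bibitem{STW} J. C. Schotland, A. Titi and J.-N. Wang, Inverse Born series based neural operators, arXiv:2608.18262.
\end{thebibliography}

\end{document}
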